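\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mdframed}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{corl}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\defeq}{\coloneqq}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}

\title{Coloring DP-covers with forbidden subgraphs}
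\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anderson, Bernshteyn, and Dhawan proved that a DP-cover whose cover graph $H$ has maximum degree $d$ and excludes a fixed bipartite graph can be colored from lists of size $(1+o(1))d/\log d$. We obtain the same bound when $H$ excludes any fixed $3$-colorable graph, assuming only that the average degree in each list is at most $d$. The triangle-free case confirms a conjecture of Cambie and Kang. When $H$ excludes an arbitrary graph $F$, we show that lists of size $C\chi(F)\,d/\log d$ suffice, where $C$ is an absolute constant. This confirms a conjecture of Anderson, Bernshteyn, and Dhawan. Finally, we show that the coefficient must grow at least logarithmically with $\chi(F)$, even for ordinary coloring.
\end{abstract}

\maketitle

\section{Introduction}

Graphs are finite and simple, and logarithms are natural unless a base is given. A graph is \emphd{$F$-free} if none of its subgraphs, induced or not, is isomorphic to $F$. Forbidden graphs are assumed to have at least one edge.

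Alon, Krivelevich, and Sudakov \cite{AKS} conjectured that $F$-free graphs of maximum degree $\Delta$ have chromatic number $O_F(\Delta/\log\Delta)$. OpenAI \cite{OAIcol} recently proved this, even for DP-coloring, building on its solution \cite{OAIind} of the corresponding problem for independent sets. The constant in \cite{OAIcol} is an unspecified function of $|V(F)|$. For $K_r$-free graphs, a constant linear in $r$ is known for independent sets, by work of Kang, and for fractional colorings, by work of Davies, Dhawan, Methuku, Nguyen, and Seo; see \cite{DDMNS} for both results.

For some $F$ the constant can be taken to be $1+o(1)$. After Kim's theorem \cite{Kim} on graphs of girth at least $5$, this was shown for $F=K_3$ by Molloy \cite{Molloy}, for bipartite $F$ by Anderson, Bernshteyn, and Dhawan \cite{ABD}, and for $F=K_{1,t,t}$ by Davies and Tan \cite{DT}. These three bounds also hold for DP-coloring (see \cite{Ber} for $K_3$). Dhawan, Janzer, and Methuku \cite{DJM} conjectured the same constant for all $3$-colorable $F$, and Deng, Tang, and Yang \cite{DTY} proved their conjecture for ordinary coloring. If $F$ contains a cycle, the constant is at least $1/2$ \cite{Bol}.

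The main theorem of \cite{ABD} is stronger in kind than the other results above, because it makes no assumption on the graph being colored. To state it we need the following notion, which is due to Dvo\v{r}\'ak and Postle \cite{DP}.

\begin{defn}
A \emphd{DP-cover} of a graph $G$ is a pair $\mathcal H=(L,H)$, where $H$ is a graph whose vertices, called \emphd{colors}, are partitioned into independent sets $L(v)$, $v\in V(G)$. The edges between two \emphd{lists} $L(u)$ and $L(v)$ must form a matching, and there are none unless $uv\in E(G)$. A \emphd{proper $\mathcal H$-coloring} selects pairwise non-adjacent colors $\phi(v)\in L(v)$ for all $v\in V(G)$; proper partial colorings are defined likewise. The least $\ell$ such that every cover with lists of size at least $\ell$ has a proper coloring is denoted by $\chi_{DP}(G)$. We say that $\mathcal H$ has \emphd{average color-degree at most $d$} if $\sum_{c\in L(v)}\deg_H(c)\leq d|L(v)|$ for every $v\in V(G)$.
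\end{defn}

It is proved in \cite{ABD} that lists of size $(1+\eps)d/\log d$ suffice if $\Delta(H)\leq d$ and $H$ is $K_{s,t}$-free, where $s\leq d^{\alpha\eps}$, $t\leq\alpha\eps\log d/\log\log d$, and $\alpha>0$ is a small constant. Here $\Delta(G)$ may be much larger than $d$. In this \emph{color-degree setting}, the best coefficient previously known for $K_{1,s,t}$-free $H$ is $4+o(1)$ \cite{ABD2}. To our knowledge, this is so even for list colorings of triangle-free graphs, which were studied earlier in \cite{AR,AA}. Two conjectures describe what should be true.

\begin{conj}[Cambie--Kang \cite{CK}]\label{conj:CK}
If $G$ is triangle-free and $\Delta(H)\leq d$, then lists of size $(1+o(1))d/\log d$ guarantee a proper $\mathcal H$-coloring.
\end{conj}

\begin{conj}[Anderson--Bernshteyn--Dhawan \cite{ABD}]\label{conj:ABD}
If $H$ is $F$-free and $\Delta(H)\leq d$, then lists of size $O_F(d/\log d)$ guarantee a proper $\mathcal H$-coloring.
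\end{conj}

Cambie and Kang proved their conjecture for bipartite $G$. We prove both conjectures in stronger forms.

\begin{theo}\label{theo:three}
Let $\alpha\defeq1/1000$. For every $\eps\in(0,1]$ there is $d_0$ with the following property. Let $d$, $k$, $s$, $t$ be positive integers with
\[
d\geq d_0,\qquad s\leq d^{\alpha\eps},\qquad kt\leq\frac{\alpha\eps\log d}{\log\log d}.
\]
A DP-cover $\mathcal H=(L,H)$ of a graph $G$ has a proper coloring provided that
\begin{enumerate}
\item[(i)] $H$ is $K_{k,s,t}$-free,
\item[(ii)] $\mathcal H$ has average color-degree at most $d$, and
\item[(iii)] $|L(v)|\geq(1+\eps)d/\log d$ for all $v\in V(G)$.
\end{enumerate}
\end{theo}

Already the case $k=1$ contains the theorem of \cite{ABD}, and the case $k=s=t=1$ contains Conjecture~\ref{conj:CK}. Taking $k=s=t=|V(F)|$ covers every fixed $3$-colorable $F$. For general $F$ we have the following bound.

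\begin{theo}\label{theo:all}
There is an absolute constant $C_0$ such that for every graph $F$ and all $d\geq d_0(F)$, a DP-cover $(L,H)$ has a proper coloring provided that $H$ is $F$-free, the average color-degree is at most $d$, and all lists have size at least $C_0\,\chi(F)\,d/\log d$.
\end{theo}

This implies Conjecture~\ref{conj:ABD}, since for bounded $d$ lists of size $8d$ suffice by the Local Lemma. Both theorems also give new bounds in terms of $\Delta(G)$.

\begin{corl}\label{corl:DP}
Fix $F$, and let $G$ be an $F$-free graph of sufficiently large maximum degree $\Delta$. Then $\chi_{DP}(G)\leq\lceil C_0\,\chi(F)\Delta/\log\Delta\rceil$. If $\chi(F)\leq3$, then $\chi_{DP}(G)\leq(1+o(1))\Delta/\log\Delta$.
\end{corl}

It was noted in \cite{ABD2} that the coefficient was bounded independently of $F$ in all cases then known, and one might hope that $1+o(1)$ works for every $F$. A first moment argument, for which we know of no earlier reference, shows that no uniform coefficient exists.

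\begin{theo}\label{theo:lower}
If $\chi(F)=k+1\geq3$, then there are $F$-free graphs $G$ of arbitrarily large maximum degree $\Delta$ such that
\[
\chi(G)\geq\left(\frac{k\log k}{4(k-1)}-o(1)\right)\frac{\Delta}{\log\Delta}.
\]
The coefficient exceeds $1$ when $\chi(F)\geq52$.
\end{theo}

Thus the best coefficient lies between $\Omega(\log\chi(F))$ and $O(\chi(F))$. We do not close this gap; a better upper bound would improve the best known bound on the independence number of $K_r$-free graphs. We also do not decide whether $1+o(1)$ works when $4\leq\chi(F)\leq51$.

Here is the idea of the proof. We use the nibble method with weights on the colors, as in Johansson's argument \cite[Chapter 13]{MR}. The total weight of the neighbors of a color need not be concentrated, and simply discarding the colors for which it gets large costs a constant factor. Instead, we track for each list a potential that is convex in these totals, so that their fluctuations can only help. Such use of convexity is inspired by the work of Martinsson and Steiner \cite{MS} on fractional coloring. To turn the potential into a full coloring without loss, we let each vertex keep its own schedule: an uncolored vertex inflates its weights at a rate that compensates for its chance of being colored, until it is colored almost surely. This is done in \S\S\ref{sec:procedure}--\ref{sec:iteration}. For triangle-free $H$, nothing else is needed besides the short iteration in \S\ref{sec:final}.

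Triangles create harmful correlations. We cancel them by local random changes of the weights, each affecting few colors of any list. This idea is taken from \cite{OAIcol}. In \S\ref{sec:three} we show that for $K_{k,s,t}$-free graphs it can be carried out at negligible cost, by a peeling argument related to the vertex ordering in \cite{DJM}. Section~\ref{sec:all} treats general $F$ and follows the plan of \cite{OAIind,OAIcol}: linear duality, sparse subsets as in \cite{AEKS}, and the entropy of random walks in neighborhoods. We replace the iterated vertex splitting of those papers by one inequality for a three-step walk.

\section{Preliminaries}

We use the following two probabilistic tools.

\begin{theo}[{Lov\'asz Local Lemma; \cite[\S4]{MR}}]\label{LLL}
Consider finitely many events, each of probability at most $p$ and each mutually independent of all but at most $N\geq1$ of the others. If $4pN\leq1$, then there is an outcome avoiding all of them.
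\end{theo}

\begin{theo}[{Bounded differences; \cite[Corollary 1.4]{War}}]\label{BD}
Let $Y$ be a function of independent indicator variables with means $p_i$. Suppose that changing the $i$-th variable changes $Y$ by at most $c_i\leq c$. Then for $\xi>0$,
\[
\P\big[|Y-\E Y|\geq\xi\big]\leq2\exp\left(-\frac{\xi^2}{2\sum_ip_ic_i^2+2c\xi/3}\right).
\]
\end{theo}

We also need the counting step in Erd\H{o}s's theorem on complete partite hypergraphs \cite{Erd}. It follows by applying Jensen's inequality once for each of the $r$ groups.

\begin{Lemma}\label{box}
Suppose that $r$ independent samples from a distribution on the vertices of a graph are pairwise adjacent with probability at least $p$. Take $r$ groups of $t$ samples, all independent. With probability at least $p^{t^r}$, every two samples from different groups are adjacent.
\end{Lemma}

\section{The Weighted Coloring Procedure}\label{sec:procedure}

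Fix constants $\delta\in(0,1/10]$, $C\geq1$, and $b\geq1$. We always take $d$ large in terms of all fixed quantities, and we set
\[
\Lambda\defeq\log d,\qquad \eta\defeq d^{-\delta/100},\qquad P\defeq d^{-\delta/2}=\eta^{50},\qquad R\defeq\Lambda^b,\qquad\kappa\defeq2/\delta.
\]
We write $\tO(X)$ for a quantity of absolute value at most $\Lambda^{O(1)}X$. A probability is \emphd{negligible} if it is $d^{-\omega(1)}$.

\subsection{Moves and schemes}

For a graph $\Gamma$ with positive vertex weights $w$, put
\[
e(X,Y)\defeq\sum_{x\in X}\sum_{y\in Y\cap N(x)}w(x)w(y),\qquad D(c)\defeq w(N(c)),\qquad T(c)\defeq e(N(c),N(c)),
\]
where $w(X)$ is the total weight of $X$. The weighted graph is \emphd{light} if $w(c)\leq P$ and $D(c)\leq\Lambda^2$ for all $c$. Let
\[
N^*(y)\defeq\{y\}\cup N(y)\cup\{z: w(N(y)\cap N(z))\geq1/R\}.
\]
A \emphd{move} is a function $f\colon V(\Gamma)\to[-1,R]$ that vanishes outside $N^*(y)$ for some vertex $y$, its \emphd{center}. It \emphd{touches} the vertices where it is nonzero, and it represents multiplying the weights by $1+f$. A \emphd{scheme} is a finite family of nonzero moves with \emphd{rates} $\rho(f)\geq0$ such that the moves touching any one vertex have total rate at most $R$. For $K\geq1$, the \emphd{cost} of a scheme at $c$ is
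\[
\cost_K(c)\defeq\sum_f\rho(f)\bigg(K\theta(f(c))+\sum_{x\in N(c)}w(x)\,\psi_K\big(f(c)f(x)\big)\bigg),
\]
where $\theta(u)\defeq(1+u)\log(1+u)-u\geq0$, with $\theta(-1)=1$, and $\psi_K(u)\defeq\max\{Ku,u/K\}$. Note that the cost can be negative.

\begin{defn}
A graph $H$ is \emphd{$(\delta,C,b)$-correctable} if every induced subgraph $\Gamma$ of $H$, with any weights that make it light, has a scheme such that
\begin{equation}\label{eq:correct}
\cost_\kappa(c)+\kappa T(c)\leq(C-1)D(c)+\delta\Lambda\qquad\text{for all }c\in V(\Gamma).
\end{equation}
\end{defn}

Triangle-free graphs are $(\delta,1,1)$-correctable, as the empty scheme shows. Theorems~\ref{theo:three} and \ref{theo:all} will follow from the next three statements.

\begin{prop}\label{prop:engine}
Let $(L,H)$ be a DP-cover with average color-degree at most $d$ and lists of size at least $(1+9\delta)Cd/\Lambda$. If $H$ is $(\delta,C,b)$-correctable, then the cover has a proper coloring.
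\end{prop}

\begin{Lemma}\label{lem:three}
If $s\leq d^{\delta/4}$ and $kt\leq\delta\Lambda/(100\log\Lambda)$, then all $K_{k,s,t}$-free graphs are $(\delta,1,15)$-correctable.
\end{Lemma}

\begin{Lemma}\label{lem:all}
There is an absolute constant $C_1$ such that for every $F$ there is $b$ for which, when $d$ is large, all $F$-free graphs are $(1/10,\,C_1\chi(F),\,b)$-correctable.
\end{Lemma}

\subsection{States}

Until the end of \S\ref{sec:iteration}, let $(L,H)$ be a cover of $G$ such that $H$ is $(\delta,C,b)$-correctable, all lists have size at most $d$, and $\Delta(G)\leq d^3$.

A \emphd{state} $(\phi,w,\sigma)$ consists of a proper partial coloring $\phi$, a \emphd{scale} $\sigma(v)\geq1$ for each uncolored vertex $v$, and weights $w\geq0$ on the colors. The weights vanish on the lists of colored vertices and on the neighbors of the colors used by $\phi$. Let $\Gamma$ be the weighted subgraph of $H$ induced by the colors of positive weight; from now on, lists and neighborhoods are restricted to $\Gamma$. For an uncolored vertex $v$ and $c\in L(v)$, define
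\begin{gather*}
S(c)\defeq\log\frac{\sigma(v)^2d^{-\delta}}{w(c)},\qquad\tD(c)\defeq D(c)+\delta\Lambda,\qquad\beta(c)\defeq\frac{S(c)}{\tD(c)},\\
m_v\defeq w(L(v)),\qquad\val(v)\defeq\sum_{c\in L(v)}w(c)\big(\beta(c)-\delta\big).
\end{gather*}
The state is \emphd{good} if every uncolored vertex $v$ satisfies the following conditions:
\begin{enumerate}
\item[(G1)] $w(c)\geq d^{-2}$ and $\beta(c)\geq\delta$ for all $c\in L(v)$;
\item[(G2)] $\sigma(v)\leq\eta^{-3}$ and $m_v\leq\eta^{-3}$;
\item[(G3)] $\val(v)\geq(1+2\delta)C+\delta\sigma(v)$.
\end{enumerate}
In a good state, $S(c)>0$ gives $w(c)\leq\eta^{-6}d^{-\delta}\leq P$. Furthermore,
\begin{equation}\label{eq:ranges}
\delta^2\Lambda\leq S(c)\leq2\Lambda,\qquad\tD(c)\leq2\Lambda/\delta\leq\Lambda^2,\qquad\beta(c)\leq2/\delta,\qquad m_v\geq\delta\,\val(v)/2\geq\delta/2.
\end{equation}
In particular, $\Gamma$ is light.

\begin{Lemma}\label{lem:iteration}
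For every good state $(\phi,w,\sigma)$ there is a good state $(\phi',w',\sigma')$ such that $\phi'$ extends $\phi$ and $\sigma'(v)\geq(1+\delta\eta/4)\sigma(v)$ for every vertex $v$ that remains uncolored.
\end{Lemma}

The new state is obtained from the following procedure. Fix a linear order on $V(G)$, and put $p_v\defeq\min\{1,(1-\delta)\eta m_v\}$ for each uncolored vertex $v$.

\medskip
\begin{mdframed}
\noindent\textit{Weighted Coloring Procedure}

\smallskip
\noindent\textbf{Input:} A good state and a scheme on $\Gamma$ satisfying \eqref{eq:correct}.

\noindent\textbf{Output:} A state $(\phi',w',\sigma')$.
\begin{enumerate}
\item For each $y\in V(\Gamma)$, add the move $-\one_{N(y)}$ with center $y$ and rate $w(y)$. Let every move $f$, old or new, \emphd{fire} independently with probability $\eta\rho(f)$. The color $y$ is \emphd{activated} if the move added for it fires.
\item A color is \emphd{blocked} if it has an activated neighbor in an earlier list. Color each vertex $u$ whose list contains an activated color that is not blocked, using one such color. This defines $\phi'$.
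\item For $c\in V(\Gamma)$, set
\[
\mu(c)\defeq\begin{cases}
1-\eta\sum_f\rho(f)f(c)&\text{if no fired move touches }c,\\
1+f(c)&\text{if $f$ is the only fired move touching }c,\\
0&\text{otherwise.}
\end{cases}
\]
\item If $v$ is still uncolored, set $\sigma'(v)\defeq(1+p_v)\sigma(v)$ and $w'(c)\defeq(1+p_v)\mu(c)w(c)$ for $c\in L(v)$. All other weights become $0$.
\end{enumerate}
\end{mdframed}
\medskip

Of two adjacent activated colors, the later one is blocked, so $\phi'$ is proper. Every neighbor $c$ of an activated color has $\mu(c)=0$, so the output is a state. Also, $0\leq\mu\leq R+1$.

\section{Proof of Lemma \ref{lem:iteration}}\label{sec:iteration}

Primes refer to the output of the procedure, and sums over $f$ include the added moves. Fix an uncolored vertex $v$. For $c\in L(v)$, let
\[
S^+(c)\defeq S(c)+\log(1+p_v),\qquad g_c(z)\defeq z\big(S^+(c)-\log z\big),\qquad g_c(0)\defeq0.
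\]
We still have $\delta^2\Lambda\leq S^+(c)\leq2\Lambda$ and $\delta\leq S^+(c)/\tD(c)\leq2/\delta$. In particular, $g_c\geq0$ on $[0,R+1]$. If $v$ stays uncolored, then $S'(c)=S^+(c)-\log\mu(c)\geq0$ whenever $\mu(c)>0$, and
\[
\frac{\val'(v)}{1+p_v}=\sum_{c\in L(v)}w(c)\left(\frac{g_c(\mu(c))}{\tD'(c)}-\delta\mu(c)\right).
\]

For an uncolored vertex $u$, let $I_u$ indicate that no color of $L(u)$ is activated. Let $J_u$ indicate that some are activated but all of those are blocked. Writing $u(x)$ for the vertex whose list contains $x$, we have
\[
D'(c)=\sum_{x\in N(c)}w(x)\mu(x)(1+p_{u(x)})(I_{u(x)}+J_{u(x)}).
\]
Set $q_u\defeq e(L(v),L(u))$. Since lists are joined by matchings, $q_u\leq Pm_v$. Also, $\sum_uq_u\leq\Lambda^2m_v$. The convexity bound $1/\tD'\geq1/\tD-(D'-D)/\tD^2$ now gives
\begin{equation}\label{eq:YZ}
\frac{\val'(v)}{1+p_v}\geq Y-\tO(Z),
\end{equation}
where $Z\defeq\sum_uq_uJ_u$ and
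\[
Y\defeq\sum_{c\in L(v)}w(c)\Bigg(\frac{g_c(\mu(c))}{\tD(c)}-\delta\mu(c)-\frac{g_c(\mu(c))}{\tD(c)^2}\sum_{x\in N(c)}w(x)\Big(\mu(x)(1+p_{u(x)})I_{u(x)}-1\Big)\Bigg).
\]
The variables $Y$ and $Z$ are defined whether or not $v$ gets colored, and we do not condition on that event. We shall prove three estimates.

\begin{Lemma}\label{lem:exp}
$\E Y\geq\val(v)+\Lambda^{-2}m_v\log(1+p_v)-C\eta m_v+\Lambda^{-4}\sum_uq_up_u-\tO(\eta^2m_v)$.
\end{Lemma}

\begin{Lemma}\label{lem:conc}
The probability that $Y<\E Y-\eta^2m_v$ is negligible.
\end{Lemma}

\begin{Lemma}\label{lem:block}
The probability that $Z>2\eta^{1/2}\sum_uq_up_u+\eta^2m_v$ is negligible. If $m_v\geq\eta^{-2}$, then so is the probability that $v$ stays uncolored.
\end{Lemma}

\begin{proof}[Proof of Lemma \ref{lem:iteration}]
By \eqref{eq:YZ} and these lemmas, except with negligible probability, either $v$ gets colored, or $m_v<\eta^{-2}$ and
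\begin{equation}\label{eq:step}
\val'(v)\geq(1+p_v)\Big(\val(v)+\Lambda^{-2}m_v\log(1+p_v)-(C+o(1))\eta m_v\Big).
\end{equation}
This event depends only on moves whose centers lie in lists at distance at most $3$ from $v$ in $G$. Since $\Delta(G)\leq d^3$, Theorem~\ref{LLL} gives an outcome in which it holds for all $v$.

Next we restore (G1). Deleting a color, that is, setting its weight to $0$, cannot decrease $\beta'$ for any other color. First delete the colors of weight less than $d^{-2}$. This lowers $\val'(v)$ by at most $d\cdot O(d^{-2})=o(\eta m_v)$, so \eqref{eq:step} still holds. Then delete the colors with $\beta'<\delta$, which does not lower any value.

Let $v$ be uncolored. By (G3) and \eqref{eq:ranges}, $\sigma(v)\leq2m_v/\delta^2$. As $m_v<\eta^{-2}$, both $\sigma'(v)\leq2\sigma(v)$ and $m'_v\leq2(R+1)m_v$ are at most $\eta^{-3}$, which is (G2).

For (G3), suppose first that $m_v\geq\Lambda^3$. Then $\log(1+p_v)\geq\eta\Lambda^3/4$, so \eqref{eq:step} gives $\val'(v)\geq(1+p_v)\val(v)$, which suffices. If $m_v<\Lambda^3$, then $p_v=(1-\delta)\eta m_v=o(1)$, and
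\[
\val'(v)\geq(1+2\delta)C+\delta\sigma'(v)+\big((1-\delta)(1+2\delta)C-C-o(1)\big)\eta m_v.
\]
The last term is positive. Finally, $p_v\geq\delta\eta/4$ by \eqref{eq:ranges}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:exp}]
Let $c\in L(v)$, $x\in N(c)$, and $u=u(x)$, and write $g=g_c$. The moves touching $c$ or $x$ have total rate $\tO(1)$. Hence two or more of them fire with probability $\tO(\eta^2)$, and a given one fires alone with probability $\eta\rho(f)(1-\tO(\eta))$. Using $g(1+z)-g(1)-g'(1)z=-\theta(z)$, we obtain
\begin{align*}
\E\mu(c)&=1+\tO(\eta^2),\\
\E g(\mu(c))&=S^+(c)-\eta\sum_f\rho(f)\theta(f(c))+\tO(\eta^2),\\
\E\big[g(\mu(c))(\mu(x)-1)\big]&=\eta\sum_f\rho(f)\big(g(1+f(c))-g(1)\big)f(x)+\tO(\eta^2).
\end{align*}
For nonzero $z\in[-1,R]$ we have $g(1+z)-g(1)=zS^+(c)-(1+z)\log(1+z)$ and
\[
0\leq(1+z)\log(1+z)/z\leq1+\log(1+R)\leq S^+(c)/2.
\]
So $(g(1+z)-g(1))/\tD(c)$ is $z$ times a number in $[1/\kappa,\kappa]$. Therefore
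\[
\big(g(1+f(c))-g(1)\big)f(x)/\tD(c)\leq\psi_\kappa\big(f(c)f(x)\big).
\]
The added moves contribute exactly $D(c)+\kappa T(c)$ to the left side below, so \eqref{eq:correct} gives
\[
\sum_f\rho(f)\bigg(\theta(f(c))+\sum_{x\in N(c)}w(x)\psi_\kappa\big(f(c)f(x)\big)\bigg)\leq C\tD(c).
\]
Let $Y_0$ be the expression obtained from $Y$ by replacing each $(1+p_u)I_u$ with $1$. We have shown that
\begin{align*}
\E Y_0&\geq\sum_{c\in L(v)}w(c)\left(\frac{S^+(c)}{\tD(c)}-\delta-C\eta-\tO(\eta^2)\right)\\
&\geq\val(v)+\Lambda^{-2}m_v\log(1+p_v)-C\eta m_v-\tO(\eta^2m_v).
\end{align*}

It remains to compare $Y$ with $Y_0$. Activations of colors in $L(u)\setminus\{x\}$ touch neither $c$ nor $x$, so they are independent of $(\mu(c),\mu(x))$. The probability that none of them occurs is at most $e^{-\eta(m_u-P)}$. Since $P\leq\delta m_u/4$ and $p_u\leq(1-\delta)\eta m_u$,
\[
(1+p_u)e^{-\eta(m_u-P)}\leq e^{-3\delta p_u/4}\leq1-\delta p_u/3.
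\]
Consequently, $\E[g(\mu(c))\mu(x)(1+p_u)I_u]\leq(1-\delta p_u/3)\,\E[g(\mu(c))\mu(x)]$. The last expectation is $S^+(c)+\tO(\eta)\geq3/\delta$. As $\tD\leq\Lambda^2$, we conclude that $\E Y\geq\E Y_0+\Lambda^{-4}\sum_uq_up_u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
For any color $y$,
\[
\sum_zw(z)\,w(N(y)\cap N(z))\leq\Lambda^4\qquad\text{and}\qquad\sum_{z\in L(v)}w(N(y)\cap N(z))\leq\Lambda^2,
\]
where the second bound holds because a color has at most one neighbor in $L(v)$. Hence the colors touched by any one move have total weight $\tO(1)$, and only $\tO(1)$ of them lie in $L(v)$.

Expand $Y$ as a sum of terms indexed by the colors $c\in L(v)$ and by the pairs $(c,x)$ with $x\in N(c)$. These terms are deterministically bounded by $\tO(w(c))$ and $\tO(w(c)w(x))$, respectively, and the bounds sum to $\tO(m_v)$. Let $c_f$ be twice the sum of the bounds for the terms that depend on whether $f$ fires.

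By the first paragraph, the terms that depend on $f$ through some $\mu(c)$ contribute $\tO(P)$ to $c_f$. So do those that depend on it through some $\mu(x)$, since each $x$ has at most one neighbor in $L(v)$. If $f$ is an activation in $L(u)$, then the terms containing $I_u$ contribute $\tO(q_u)$. Thus $c_f=\tO(Pm_v)$.

By (G2), each term depends on moves whose firing probabilities sum to $\tO(\eta^{-2})$. Hence $\sum_f\eta\rho(f)c_f=\tO(\eta^{-2}m_v)$, and $\sum_f\eta\rho(f)c_f^2=\tO(P\eta^{-2}m_v^2)$. Theorem~\ref{BD} bounds the probability in question by $2\exp(-\eta^6/\tO(P))$, which is negligible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:block}]
Let $B_u$ be the set of blocked colors in $L(u)$. Its weight is at most the sum of $w(N(y)\cap L(u))$ over the activated colors $y$. The summands are independent and at most $P$, and the sum has mean at most $\eta\Lambda^2m_u$. By Theorem~\ref{BD}, the event $\mathcal E_u\defeq[w(B_u)\leq\eta^{1/2}m_u]$ fails with negligible probability.

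Expose the activations one list at a time, in order. The set $B_u$ is known before $L(u)$ is exposed. If $\mathcal E_u$ holds, then $u$ stays uncolored with conditional probability at most $e^{-\eta m_u/2}$. This proves the second assertion. Moreover, on $\mathcal E_u$ the conditional probability that $J_u=1$ is at most
\[
\eta\,w(B_u)\,e^{-\eta m_u/2}\leq\eta^{1/2}\min\{1,\eta m_u\}\leq2\eta^{1/2}p_u.
\]
So the variables $J_u\one_{\mathcal E_u}$ are jointly dominated by independent indicators with means $2\eta^{1/2}p_u$. Apply Theorem~\ref{BD} to the sum of these indicators with coefficients $q_u$, using $q_u\leq Pm_v$ and $\sum_uq_u^2\leq P\Lambda^2m_v^2$. Together with a union bound for the failure of $\mathcal E_u$ over the at most $d^3$ neighbors $u$ of $v$, this proves the first assertion.
\end{proof}

\section{Proof of Lemma \ref{lem:three}}\label{sec:three}

Let $\Gamma$ be a light $K_{k,s,t}$-free weighted graph. Its neighborhoods may be dense. We will show that their dense parts overlap very little, which makes it cheap to destroy them. We start with a weighted form of the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST}. Put $\zeta\defeq4\Lambda^2d^{-\delta/(4t)}$.

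\begin{Lemma}\label{lem:KST}
If $\Gamma[W]$ is $K_{s,t}$-free and $w(W)\leq\Lambda^2$, then $\Gamma[W]$ has an orientation in which the out-neighbors of each vertex have total weight at most $\zeta$.
\end{Lemma}

\begin{proof}
By removing vertices one at a time, it is enough to find in each nonempty $X\subseteq W$ a vertex $x$ with $w(N(x)\cap X)\leq\zeta$. Suppose there is none. Sum $w(x)w(y_1)\cdots w(y_t)$ over all $x\in X$ and all distinct $y_1,\ldots,y_t\in N(x)\cap X$. Since $\zeta\geq2tP$, the sum is at least $w(X)(\zeta/2)^t$. Since $t$ distinct vertices have fewer than $s$ common neighbors in $X$, it is at most $w(X)^tsP$. Thus $(\zeta/2)^t\leq\Lambda^{2t}d^{-\delta/4}$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:hubs}
There are sets $B(c)\subseteq N(c)$, $c\in V(\Gamma)$, such that each vertex belongs to at most $2\Lambda^9$ of them and $T(c)\leq w(B(c))^2+4$ for all $c$.
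\end{Lemma}

\begin{proof}
Start with $N_c\defeq N(c)$ and $B_0(c)\defeq\varnothing$ for all $c$. Let $n_x$ denote the current number of sets $N_c$ containing $x$. Apply the following rules for as long as possible.
\begin{enumerate}
\item[(a)] If $x\in N_c$ and $w(N(x)\cap N_c)<\Lambda^{-2}$, remove $x$ from $N_c$.
\item[(b)] If $0<n_x\leq\Lambda^5$, move $x$ from $N_c$ to $B_0(c)$ for every $c$ with $x\in N_c$.
\end{enumerate}

We claim that all the sets $N_c$ end up empty. Suppose not. For each edge $xy$, let $n_{xy}$ count the sets $N_c$ that contain both ends. As (a) does not apply,
\begin{equation}\label{eq:hubslower}
\sum_{y\in N(x)}w(y)n_{xy}\geq n_x/\Lambda^2.
\end{equation}
For every set $X$ of $k$ vertices, $\bigcap_{c\in X}N_c$ induces a $K_{s,t}$-free graph, which we orient using Lemma~\ref{lem:KST}. If $n_{xy}\geq k$, then the edge $xy$ lies in $\binom{n_{xy}}{k}$ of these oriented graphs; let $\omega(x,y)$ be the fraction of them in which it points from $x$ to $y$. If $n_{xy}<k$, put $\omega(x,y)\defeq1/2$. In both cases $\omega(x,y)+\omega(y,x)=1$.

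Fix $x$ with $n_x>0$. As (b) does not apply, $n_0\defeq n_x/(4\Lambda^4)\geq2k$. If $n_{xy}\geq n_0$, then $\binom{n_x}{k}/\binom{n_{xy}}{k}\leq(8\Lambda^4)^k$. The vertex $x$ lies in $\binom{n_x}{k}$ of the oriented graphs, so the neighbors $y$ with $n_{xy}\geq n_0$ satisfy $\sum_yw(y)\omega(x,y)\leq\zeta(8\Lambda^4)^k$. Bounding the other neighbors trivially, we get
\[
\sum_{y\in N(x)}w(y)n_{xy}\,\omega(x,y)\leq\Lambda^2n_0+n_x\zeta(8\Lambda^4)^k<\frac{n_x}{2\Lambda^2}.
\]
The last step uses $16\Lambda^4(8\Lambda^4)^k\leq\Lambda^{10k}\leq d^{\delta/(10t)}$. By \eqref{eq:hubslower}, multiplying by $w(x)$ and summing over $x$ yields
\[
\sum_x\sum_{y\in N(x)}w(x)w(y)n_{xy}\,\omega(x,y)<\frac12\sum_x\sum_{y\in N(x)}w(x)w(y)n_{xy}.
\]
The two sides are equal by symmetry. This contradiction proves the claim.

Now let
\[
B(c)\defeq B_0(c)\cup\{y\in N(c):w(N(y)\cap B_0(c))\geq\Lambda^{-2}\}.
\]
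Each vertex lies in at most $\Lambda^5$ sets $B_0(c)$. Hence $\sum_cw(N(y)\cap B_0(c))\leq\Lambda^7$ for every $y$, and $y$ lies in at most $\Lambda^5+\Lambda^9$ sets $B(c)$.

Consider the edges $xy$ inside $N(c)$ that are not inside $B(c)$, naming the ends so that $x$ left $N_c$ first. Those for which $x$ left by rule (a) have $\sum w(x)w(y)\leq\Lambda^{-2}D(c)\leq1$. For the others, $x\in B_0(c)$ and $y\notin B(c)$, so again $\sum w(x)w(y)\leq\Lambda^{-2}D(c)\leq1$. Since $T(c)$ counts each edge twice, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:three}]
For each $c$ with $w(B(c))\geq\Lambda^{1/4}$, use the move $\Lambda^{15}\one_{\{c\}}-\one_{B(c)}$ with rate $\Lambda^{-12}$. These moves form a scheme for $R=\Lambda^{15}$.

Fix $c$ and write $h\defeq w(B(c))\leq\Lambda^2$. The moves centered at other vertices add at most $2\Lambda^9\cdot\Lambda^{-12}\cdot\kappa(1+\Lambda^2)\leq1$ to $\cost_\kappa(c)$. If $h<\Lambda^{1/4}$, then
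\[
\cost_\kappa(c)+\kappa T(c)\leq1+\kappa(\Lambda^{1/2}+4)\leq\delta\Lambda.
\]
Otherwise, since $\theta(z)\leq z\log(1+z)$ for $z\geq0$, the move centered at $c$ adds at most
\[
\Lambda^3\big(\kappa\log(1+\Lambda^{15})-h/\kappa\big)\leq-\Lambda^3h/(2\kappa)\leq-\kappa h^2.
\]
In this case $\cost_\kappa(c)+\kappa T(c)\leq1+4\kappa\leq\delta\Lambda$.
\end{proof}

\section{Proof of Lemma \ref{lem:all}}\label{sec:all}

In this section $\delta=1/10$, $\kappa=20$, and $r\defeq\chi(F)$. The exponents hidden in $\tO(\cdot)$ may depend on $F$, but not on $b$, which is chosen last. Let $\Gamma$ be a light $F$-free weighted graph. We first find a scheme that works on average, and then use duality to obtain one that works at every vertex.

\subsection{Sparse subsets}

The next lemma is a weighted variant of an argument of Ajtai, Erd\H{o}s, Koml\'os, and Szemer\'edi \cite{AEKS}. It plays the role of the sparse multipliers of \cite{OAIind}.

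\begin{Lemma}\label{lem:sparse}
Let $A\subseteq V(\Gamma)$ with $1\leq w(A)\leq\Lambda^2$, and let $\Lambda^{-15}\leq\xi\leq1/2$. There is a family of disjoint subsets $U$ of $A$, covering all but weight $\Lambda^{-2}$ of $A$, such that each $U$ satisfies $w(U)\geq(\xi/2)^r\Lambda^{-2}$ and $e(U,U)\leq\xi w(U)^2$, and
\[
\sum_Uw(U)\log\frac{w(A)}{w(U)}\leq w(A)\big(r\log(2/\xi)+1\big).
\]
\end{Lemma}

\begin{proof}
We claim that each $X\subseteq A$ with $w(X)>\Lambda^{-2}$ has a subset $U$ with $w(U)\geq(\xi/2)^rw(X)$ and $e(U,U)\leq\xi w(U)^2$. Suppose not. Then in every $U\subseteq X$ with $w(U)\geq(\xi/2)^rw(X)$, the vertices $y$ satisfying $w(N(y)\cap U)\geq\xi w(U)/2$ have total weight at least $\xi w(U)/2$. Apply this to successive common neighborhoods. It follows that $r$ independent samples from $X$, drawn proportionally to $w$, form a clique with probability at least $(\xi/2)^{r^2}$.

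Now use Lemma~\ref{box} with $t=|V(F)|$. The event there has probability at least $\Lambda^{-O(1)}$, while the probability that two of the $rt$ samples coincide is at most $(rt)^2P\Lambda^2$, which is smaller. So $\Gamma$ contains a complete $r$-partite graph with parts of size $t$, and hence a copy of $F$. This proves the claim.

Remove such sets $U$ from $A$ one at a time until the remaining weight is at most $\Lambda^{-2}$. If $U$ is removed when the remaining weight is $x$, then $\log(w(A)/w(U))\leq r\log(2/\xi)+\log(w(A)/x)$. The sum of the quantities $w(U)\log(w(A)/x)$ is at most $\int_0^{w(A)}\log(w(A)/x)\,dx=w(A)$.
\end{proof}

\subsection{A scheme that works on average}

\begin{Lemma}\label{lem:flat}
For every constant $K\geq1$ there is $C_2$, depending only on $K$, such that the following holds when $b$ is large enough in terms of $F$. There is a scheme on $\Gamma$ with
\[
\sum_cw(c)\big(\cost_K(c)+KT(c)\big)\leq C_2r\sum_cw(c)D(c).
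\]
\end{Lemma}

\begin{proof}
Let $q\defeq C_3r$, where $C_3\geq1$ will be chosen in terms of $K$. Repeatedly delete an edge whose ends have common neighbors of total weight less than $q$ in the current graph, and call the final graph $\Gamma_0$. Let $\Theta$ be the sum of $w(x)w(y)w(z)$ over the ordered triangles of $\Gamma_0$. Then
\[
\sum_cw(c)T(c)\leq\Theta+3q\sum_cw(c)D(c).
\]
So it suffices to find a scheme with $\sum_cw(c)\cost_K(c)\leq-K\Theta$, and we may assume that $\Theta>0$. For an ordered edge $\by$ of $\Gamma_0$, let $A_\by$ be the common neighborhood of its ends in $\Gamma_0$, and put $a_\by\defeq w(A_\by)\in[q,\Lambda^2]$. The symbols $N$ and $e$ continue to refer to $\Gamma$.

\smallskip\noindent\textit{Step 1: a three-step walk.}
Choose an ordered triangle $(c,y_0,y_1)$ of $\Gamma_0$ with probability $w(c)w(y_0)w(y_1)/\Theta$. Then choose $y_2\in A_{(c,y_1)}$, and then $y_3\in A_{(c,y_2)}$, each proportionally to $w$. Given $c$, the sequence $y_0,\ldots,y_3$ is a stationary Markov chain, and all five vertices have the same distribution. For one of these vertices $x$ and a tuple $W$ of others, put
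\[
h(x\mid W)\defeq\E\log\frac{w(x)}{\P[x\mid W]}.
\]
This is the conditional Shannon entropy plus the constant $\E\log w(c)$. Write $\by\defeq(y_0,y_1)$ and
\[
h_1\defeq h(y_1\mid c,y_0)=\E\log a_\by,\qquad h_2\defeq h(y_2\mid c,y_0),\qquad u\defeq h_1-\log q\geq0.
\]

The key observation is that $(y_1,y_0,c,y_2)$ has the same distribution as $(c,y_0,y_1,y_2)$. Hence $h(y_2\mid\by)=h_2$. By stationarity, $h(y_3\mid\by,y_2)\leq h(y_3\mid y_1,y_2)=h_2$. By the Markov property and the chain rule,
\[
h(y_2\mid\by,y_3)\geq h(y_2\mid c,y_1,y_3)=h(y_2\mid c,y_1)+h(y_3\mid c,y_1,y_2)-h(y_3\mid c,y_1)=2h_1-h_2.
\]
One more use of the chain rule gives
\begin{equation}\label{eq:walk}
h(y_3\mid\by)=h(y_2\mid\by)+h(y_3\mid\by,y_2)-h(y_2\mid\by,y_3)\leq3h_2-2h_1.
\end{equation}

\smallskip\noindent\textit{Step 2: small sets with many edges to $A_\by$.}
Let $\pi_\by(z)\defeq\P[y_3=z\mid\by]$. From the way $y_3$ is chosen,
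\begin{equation}\label{eq:pi}
\pi_\by(z)\leq\frac{w(z)}{q}\,\P[c\in N(z)\mid\by]=\frac{w(z)}q\cdot\frac{w(N(z)\cap A_\by)}{a_\by}.
\end{equation}
For integers $j\geq0$, let $B_{\by,j}\defeq\{z:\pi_\by(z)\geq8^{-j}w(z)/q\}$. Then $w(B_{\by,j})\leq8^jq$. Let $J$ be the least $j\geq0$ with $y_3\in B_{\by,j}$. By \eqref{eq:pi}, $J\leq1+\log_8\big(w(y_3)/(q\pi_\by(y_3))\big)$. Taking expectations and using \eqref{eq:walk}, we find that
\[
(\log2)\,\E J\leq\log2+h_2-\log q-2u/3.
\]
The variable $X\defeq w(y_3)/\P[y_3\mid c,y_1]$ has $\E\log X=h_2$. So Jensen's inequality gives
\[
\E[2^{-J}X]\geq(q/2)e^{2u/3}\geq q(1+u)/3.
\]
On the other hand, given $(c,\by)$, the vertex $y_3$ has distribution $\P[\,\cdot\mid c,y_1]$, which is supported on $N(c)$. Hence $\E[2^{-J}X\mid c,\by]\leq\sum_{j\geq0}2^{-j}w(N(c)\cap B_{\by,j})$. The terms with $j>j_0\defeq\lceil\log_2\Lambda^2\rceil$ sum to at most $1$. Therefore
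\begin{equation}\label{eq:gain}
\sum_{j=0}^{j_0}2^{-j}\,\E\left[\frac{e(A_\by,B_{\by,j})}{a_\by}\right]\geq\frac{q(1+u)}3-1.
\end{equation}

\smallskip\noindent\textit{Step 3: the moves.}
Let $M\defeq18K^2$. Fix an ordered edge $\by=(y_0,y_1)$ of $\Gamma_0$ and $0\leq j\leq j_0$. Abbreviate $A=A_\by$, $a=a_\by$, and $B=B_{\by,j}$, and set
\[
\gamma\defeq64^jM,\qquad\xi\defeq q/(M\gamma a)\in[\Lambda^{-15},1/2].
\]
For each set $U$ given by Lemma~\ref{lem:sparse} for $A$ and $\xi$, use the move
\[
f\defeq f^+-\one_B,\quad\text{where }f^+\defeq\frac{\gamma a}{w(U)}\one_U,\qquad\text{with rate}\quad w(y_0)w(y_1)\,2^{-j}\,\frac{w(U)}{\gamma a}.
\]
Its values are $\tO(1)$. By \eqref{eq:pi}, it touches only neighbors of $y_1$ and vertices $z$ with $w(N(z)\cap N(y_1))\geq8^{-j_0}$. For a given $z$, the vertices $y_1$ related to it in one of these two ways have total weight $\tO(1)$. The moves with a given $y_1$ have total rate at most $2\Lambda^2w(y_1)$. So for large $b$ these moves form a scheme.

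\smallskip\noindent\textit{Step 4: the cost.}
We have $\theta(f)\leq f^+\log(1+f^+)+\one_B$ pointwise. Since $\psi_K$ is subadditive,
\[
\psi_K(f(x)f(z))\leq Kf^+(x)f^+(z)+K\one_B(x)\one_B(z)-\frac{f^+(x)\one_B(z)+\one_B(x)f^+(z)}{K}.
\]
Also, $\sum_Ue(U,B)\geq e(A,B)-1$. Hence the moves for $(\by,j)$ contribute to $\sum_xw(x)\cost_K(x)$ at most $w(y_0)w(y_1)2^{-j}$ times
\[
K\bigg(\sum_Uw(U)\log\frac{2\gamma a}{w(U)}+\frac{w(B)+w(B)^2}{\gamma}+\gamma\xi a^2\bigg)-\frac2K\big(e(A,B)-1\big).
\]
By Lemma~\ref{lem:sparse}, the sum over $U$ is at most $ar\big(C_4(1+j)+\log(a/q)\big)$, where $C_4$ depends only on $K$. The next two terms are at most $2qa/M$ and $qa/M$. In Step 1, the edge $\by$ has probability $w(y_0)w(y_1)a_\by/\Theta$. Summing over $\by$ and $j$, and using $a\geq1$ and \eqref{eq:gain}, we obtain
\begin{align*}
\frac1\Theta\sum_xw(x)\cost_K(x)&\leq Kr(4C_4+2u)+\frac{6Kq}{M}+6-\frac{2q(1+u)}{3K}\\
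&\leq\left(Kr(4C_4+2)+6-\frac{q}{3K}\right)(1+u).
\end{align*}
This is at most $-K$ if $C_3$ is large enough in terms of $K$.
\end{proof}

\subsection{A scheme that works at every vertex}

\begin{proof}[Proof of Lemma \ref{lem:all}]
We will show that for every $\lambda\colon V(\Gamma)\to(0,\infty)$ there is a scheme with
\begin{equation}\label{eq:dual}
\sum_c\lambda(c)w(c)\big(\cost_\kappa(c)+\kappa T(c)-C_5rD(c)\big)\leq0,
\end{equation}
where $C_5$ is absolute and $b$ does not depend on $\lambda$.

To see that this suffices, consider the vectors with coordinates
\[
w(c)\big(\cost_\kappa(c)+\kappa T(c)-C_5rD(c)-\delta\Lambda\big),\qquad c\in V(\Gamma),
\]
obtained from all schemes. They form a bounded convex set. If it missed the nonpositive orthant, then a separating hyperplane would give a nonzero $\lambda\geq0$ having nonnegative inner product with all of them. Because of the term $-\delta\Lambda$, this contradicts \eqref{eq:dual} for a small positive perturbation of $\lambda$. So \eqref{eq:correct} holds with $C=(C_5+1)r$.

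Fix $\lambda$, and define the absolute constants
\[
a\defeq1/(4\kappa^2),\qquad\rho_1\defeq56\kappa^4,\qquad\rho_2\defeq6\kappa^2(\rho_1+1),\qquad Q\defeq2(\rho_1+\rho_2).
\]
The \emphd{mass} of an unordered triangle is the product of its three weights and its largest value of $\lambda$. The sum $\sum_c\lambda(c)w(c)T(c)$ is at most six times the total mass.

For $i\in\{0,1,2,3\}$, discard the vertices $x$ with $\lfloor\log_Q\lambda(x)\rfloor\equiv i\pmod4$. (A similar device is used in \cite{DTY}.) The remaining vertices fall into linearly ordered \emphd{blocks}. Within a block, $\lambda$ varies by a factor of less than $Q^3$, and between different blocks it differs by a factor of more than $Q$. Each triangle survives for at least one $i$. So it suffices to find, for each $i$, moves with
\begin{equation}\label{eq:residue}
\sum_c\lambda(c)w(c)\cost_\kappa(c)\leq-6\kappa\cdot(\text{mass of the surviving triangles})+O(r)\sum_c\lambda(c)w(c)D(c),
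\end{equation}
and to take the union of the four families.

Fix $i$. For each surviving vertex $y$, let $N^+$, $N^0$, and $N^-$ be the sets of its neighbors in higher blocks, in its own block, and in lower blocks. Use the two moves
\[
a\one_{N^+}-\one_{N^0\cup N^-}\quad\text{with rate }\rho_1w(y),\qquad\one_{N^0}-\one_{N^-}\quad\text{with rate }\rho_2w(y).
\]
Since $\theta\leq1$ on $[-1,1]$, their $\theta$-terms add $O(1)\sum_c\lambda(c)w(c)D(c)$ to the left side of \eqref{eq:residue}. Their $\psi_\kappa$-terms form a sum over the surviving triangles. A move $f$ with center $y$ and rate $\rho_jw(y)$ contributes
\[
\rho_j\,w(x)w(y)w(z)\,\big(\lambda(x)+\lambda(z)\big)\,\psi_\kappa\big(f(x)f(z)\big)
\]
for the triangle $xyz$. We bound the total contribution of a triangle $x_1x_2x_3$ with $\lambda(x_1)\geq\lambda(x_2)\geq\lambda(x_3)$, divided by its mass.

\smallskip\noindent\textbf{Case 1:} $x_1$ is in a higher block than $x_2$. The centers $x_1$, $x_2$, $x_3$ contribute at most $2\kappa(\rho_1+\rho_2)/Q=\kappa$, $-\rho_1a/\kappa=-14\kappa$, and $2\kappa\rho_1a^2=7\kappa$, respectively. The total is at most $-6\kappa$.

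\smallskip\noindent\textbf{Case 2:} $x_1$ and $x_2$ share a block, and $x_3$ is in a lower one. The moves of the first kind contribute at most $6\kappa\rho_1$. Those of the second kind all contribute at most $0$, and the one with center $x_2$ contributes at most $-\rho_2/\kappa$. The total is again at most $-6\kappa$.

\smallskip\noindent\textbf{Case 3:} all three vertices share a block. The total is at most $6\kappa(\rho_1+\rho_2)$.

\smallskip
To deal with Case 3, apply Lemma~\ref{lem:flat} to the subgraph induced by each block, with $K\defeq\kappa Q^3(\rho_1+\rho_2+1)$, and extend the resulting moves by zero. If $\lambda$ takes values in $[\lambda_0,Q^3\lambda_0]$ on the block, then these moves satisfy $\lambda(c)\cost_\kappa(c)\leq\lambda_0\cost_K(c)$. So they add to the left side of \eqref{eq:residue} at most
\[
-6\kappa(\rho_1+\rho_2+1)\cdot(\text{mass of the triangles in the block})+C_2r\sum_{c\text{ in the block}}\lambda(c)w(c)D(c).
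\]
This proves \eqref{eq:residue}. Each vertex lies in at most one block for each $i$, so after a constant increase in $b$, all the moves we have used form a scheme.
\end{proof}

\section{Proofs of the theorems}\label{sec:final}

\subsection{Upper bounds}

\begin{proof}[Proof of Proposition \ref{prop:engine}]
Let $\ell\defeq\lceil(1+9\delta)Cd/\Lambda\rceil\leq d$. Keep only the $\ell$ colors of smallest degree in each list; the average color-degree stays at most $d$. Start with the empty coloring, $\sigma\equiv1$, and $w\equiv\Lambda/d$. Then $S(c)=(1-\delta-o(1))\Lambda$, and the average of $\tD$ over each list is at most $(1+\delta)\Lambda$. By the convexity of $1/x$,
\[
\val(v)\geq\frac{\ell\Lambda}{d}\left(\frac{1-\delta-o(1)}{1+\delta}-\delta\right)\geq(1+9\delta)(1-3\delta)C\geq(1+3\delta)C.
\]
Delete from $H$ the colors with $\beta<\delta$. No value decreases, so the resulting state is good. The remaining colors have degree at most $d/\delta$. After deleting the edges of $G$ whose matchings are empty, we therefore have $\Delta(G)\leq d^3$.

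Now apply Lemma~\ref{lem:iteration} repeatedly. The scale of an uncolored vertex grows by a factor of at least $1+\delta\eta/4$ each time, and it never exceeds $\eta^{-3}$. Hence every vertex is eventually colored.
\end{proof}

Theorem~\ref{theo:three} follows from Proposition~\ref{prop:engine} and Lemma~\ref{lem:three} with $\delta=\eps/10$ and $C=1$. Theorem~\ref{theo:all} follows from Proposition~\ref{prop:engine} and Lemma~\ref{lem:all} with $C_0=2C_1$.

\begin{proof}[Proof of Corollary \ref{corl:DP}]
Let $F^*$ be the complete $\chi(F)$-partite graph with parts of size $|V(F)|$, so that $G$ is $F^*$-free. Any two vertices of $F^*$ are adjacent or have a common neighbor, whereas this fails for two colors in the same list. So a copy of $F^*$ in a cover graph $H$ would project to a copy in $G$. Thus $H$ is $F^*$-free, and Theorems~\ref{theo:three} and \ref{theo:all} apply with $d=\Delta$.
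\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{theo:lower}]
Fix a large integer $m$, put $J\defeq\lceil2\log(2km)/\log k\rceil$, and let $n\defeq kmN$ with $N\to\infty$. Take $J$ independent uniformly random partitions of an $n$-element set into $N$ \emph{cells}, with each cell divided at random into $k$ \emph{parts} of size $m$. Join two vertices if they lie in different parts of some cell. The maximum degree is at most $\Delta_m\defeq J(k-1)m$.

An independent set meets at most one part of each cell. For one partition, there are $k^N$ ways to select a part from every cell. Each selection is a uniformly random set of size $n/k$, so it contains a given set of size $2N$ with probability at most $k^{-2N}$. Hence the expected number of independent sets of size $2N$ is at most
\[
\binom{n}{2N}k^{-NJ}\leq\left(\frac{ekm}{2}\right)^{2N}(2km)^{-2N}=o(1).
\]

A \emph{short cycle} consists of distinct vertices $x_1,\ldots,x_g$ and distinct cells $X_1,\ldots,X_g$, where $2\leq g\leq|V(F)|$ and $x_i,x_{i+1}\in X_i$ with indices modulo $g$. Consecutive cells come from different partitions, so the pairs $\{x_i,x_{i+1}\}$ that belong to any one partition are disjoint. A given sequence of vertices and partitions therefore yields a short cycle with probability $O(n^{-g})$, and the expected number of short cycles is $O(1)$.

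Choose an outcome with no independent set of size $2N$ and with $o(n)$ short cycles. Delete one vertex from each short cycle to obtain $G$. Any $|V(F)|$ vertices of $G$ induce a graph that is built from $k$-colorable pieces, glued at single vertices in a forest-like way. Such a graph is $k$-colorable, so $G$ is $F$-free. Moreover, $\chi(G)\geq(1-o(1))km/2$. As $m\to\infty$,
\[
\frac{\Delta_m}{\log\Delta_m}=(1+o(1))\frac{2(k-1)m}{\log k}.
\]
Since $\chi(G)-1\leq\Delta(G)\leq\Delta_m$ and $x/\log x$ is increasing for $x\geq e$, the bound follows. For $k\geq51$ we have $k\log k>4(k-1)$.
\end{proof}

\end{document}
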